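\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Nom}{\mathbf{Nom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title{Recognizing subcartesian polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Walker's biequivalence between polynomials and subcartesian polynomial functors to every locally subcartesian category, with no assumption of limits, closure or symmetry. We also describe these functors intrinsically, as the strong local right adjoints whose strength has subpullbacks for its naturality squares. The result is false for locally semicartesian categories. We give a simpler criterion in a topos, and show that the suspension of simplicial sets is a local strong right adjoint which is not polynomial, answering a question of Kock and Kock. For nominal sets we recognize subcartesian polynomial functors by connected limits and name abstraction, and classify all natural transformations between them.
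\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a locally cartesian closed category $\E$, a polynomial
\begin{equation}\label{poly}
\xymatrix@=1em{I &  & E\ar[rr]^{p}\ar[ll]_{s} &  & B\ar[rr]^{t} &  & J}
\end{equation}
determines a functor $\Sigma_t\Pi_p\Delta_s\colon\E/I\to\E/J$. Gambino and Kock \cite[Theorem 2.17]{GK} showed that this gives a biequivalence between polynomials and polynomial functors, with strong natural transformations as 2-cells.

Walker \cite{Walker} recently replaced the pullback functor $\Delta_p$ by an affine base change $\nabla_p$, built from a coherent choice of subpullbacks, and replaced $\Pi_p$ by a right adjoint $\boxtimes_p$ of $\nabla_p$. The main result there \cite[Theorem 5.2.8]{Walker} concerns a locally subcartesian closed category with finite limits. It states that polynomials are biequivalent to the functors isomorphic to some $\Sigma_t\boxtimes_p\Delta_s$, with the transformations respecting cartesian strength as 2-cells, and that subcartesian 2-cells correspond to cartesian transformations.

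That theorem leaves two matters open. Firstly, limits are used both to compose polynomials and to define strength. This excludes some of the examples in \cite{Walker}, such as Lawvere's quantale with zero removed, which has no terminal object, and the opposite of the category $\mathbf{FI}$ of finite sets and injections, which lacks pullbacks. Secondly, the functors are specified only as those which come from polynomials. Finding a recognition theorem is posed as a problem in \cite[Section 7]{Walker}.

One observation deals with both. Suppose $P$ is a local right adjoint, so that $P=\Sigma_tR$ where $R\colon\E/I\to\E/B$ has a left adjoint $L$. Then a cartesian strength on $P$ amounts to a natural family of maps $\pi_Y\colon LY\to Y$ in $\E$, and such a family makes sense in any category. Our main result, Theorem \ref{main}, says that in \emph{any} locally subcartesian category the polynomials which define a functor are closed under composition, and form a bicategory biequivalent to the 2-category of those $(P,\pi)$ for which the naturality squares of $\pi$ are subpullbacks. The only remaining assumption beyond coherence is that subpullbacks are jointly monic, and we show that it cannot be dropped.

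The closest earlier recognition theorem is that of Kock and Kock \cite{KK}: over a locally cartesian closed category with a terminal object, polynomial functors are the local fibred right adjoints. We follow them in reading off the polynomial from a single value of the left adjoint. Also in the cartesian setting, Weber \cite{Weber15} treats polynomials in categories with pullbacks, Shapiro and Spivak \cite[Theorem 3.34]{SS} embed one-variable polynomials fully faithfully into strong endofunctors of a category with finite limits, and Uemura \cite{Uemura} axiomatizes the polynomial functor of a given arrow. Functors equipped with a projection to the identity appear as the copointed multipliers of Nuyts and Devriese \cite{ND}.

One would like an even simpler criterion, asking only that the adjunction $L\dashv R$ be strong. At the end of \cite{KK}, Kock and Kock suggest that every such local strong right adjoint may be polynomial. We show that this is false, the unreduced suspension of simplicial sets being a counterexample. We also find what is missing: in a topos, a local strong right adjoint is polynomial precisely when $L$ preserves monomorphisms. The necessity of this condition was already used by Weber \cite[Example 2.5]{Weber07}.

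Nominal sets behave better. There the subcartesian polynomial functors are recognized by preservation of connected limits and commutation with name abstraction. We can also remove the strength condition on 2-cells: an arbitrary natural transformation is a polynomial 2-cell in which one triangle commutes only up to a renaming of atoms.

\subsection{Structure of the paper}

In Section \ref{secpoly} we recall subpullbacks and set up polynomials without using limits. In Section \ref{secstrong} we define strength for local right adjoints, and compare it with cartesian strength. In Section \ref{secmain} we prove the biequivalence and show that it fails in the semicartesian setting. In Section \ref{sectopos} we turn to topoi and the question of Kock and Kock, and in Section \ref{secnom} to nominal sets. Section \ref{secfuture} records what we leave open.

\section{Subpullbacks and polynomials\label{secpoly}}

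In this section we fix the setting. We use the same letter for an object of a slice and for its domain. The terminal object of a slice is written $1$, the maps into it are written $!$, and $\Sigma_f$ is composition with $f$.

\subsection{Coherent subpullbacks}

The following is the non-symmetric form of the definition in \cite[Section 3]{Walker}.

\begin{defn}
A \emph{locally subcartesian category} $(\E,\otimes)$ is a category with a class of commuting squares, called \emph{subpullbacks}, such that:
\begin{enumerate}
\item[(S1)] each cospan $(p,b)$ has a subpullback
\[
\xymatrix@=1.3em{T\otimes_BE\ar[rr]^-{\pr_1}\ar[d]_{\pr_2} && T\ar[d]^{b}\\ E\ar[rr]_{p} && B}
\]
and the subpullbacks over $(p,b)$ are exactly the squares related to this one by an isomorphism of apexes commuting with the projections;
\item[(S2)] the projections $\pr_1,\pr_2$ are jointly monic;
\item[(S3)] commuting squares with two opposite identity sides are subpullbacks;
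\item[(S4)] subpullbacks are closed under horizontal and vertical pasting.
\end{enumerate}
We choose $B\otimes_BE=E$.
\end{defn}

Part (a) of the next lemma is from \cite[Section 3.1]{Walker}.

\begin{lem}\label{cancel}
In a locally subcartesian category the following hold, as do their vertical analogues.
\begin{enumerate}
\item[(a)] If the right square and the outside of
\[
\xymatrix@=1.3em{\bullet\ar@{..>}[rr]\ar[d]\ar@/^{0.9pc}/[rrrr] && \bullet\ar[rr]\ar[d] && \bullet\ar[d]\\ \bullet\ar[rr] && \bullet\ar[rr] && \bullet}
\]
are subpullbacks, then a unique dotted arrow makes the diagram commute, and the left square is then a subpullback.
\item[(b)] A commuting square with invertible bottom side is a subpullback if and only if its top side is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), place a subpullback in the position of the left square. By (S4) and (S1) the pasted square is isomorphic to the outside, which gives the dotted arrow. It is unique by (S2).

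For (b), take a subpullback with invertible bottom $p$ and top $p'$. Paste to its left a subpullback with bottom $p^{-1}$ and top $p''$. By (S1), (S3) and (S4) the composite $p'p''$ is invertible. Thus $p'$ is split epic and $p''$ is split monic. The same argument shows that $p''$ is split epic, so both are invertible. Conversely, a commuting square over the same cospan with invertible top $q$ is isomorphic to this subpullback via $(p')^{-1}q$.
\end{proof}

By (a), a map $f\colon T\to T'$ over $B$ induces a unique map $f\otimes E$ commuting with the projections, and so we have a functor $\nabla_p=(-)\otimes_BE\colon\E/B\to\E/E$. It preserves monomorphisms by (S2). We call $(\E,\otimes)$ \emph{closed} when $\E$ has pullbacks and each $\nabla_p$ has a right adjoint $\boxtimes_p$.

\subsection{Polynomials without pullbacks}

The functor $\Delta_s$ need not exist, but the composite $\boxtimes_p\Delta_s$ can still be specified by its left adjoint.

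\begin{defn}
A polynomial $F=(s,p,t)$ as in \eqref{poly} is \emph{admissible} if $L_F=\Sigma_s\nabla_p\colon\E/B\to\E/I$ has a right adjoint $R_F$. We then choose $R_F1=1$ and put $P_F=\Sigma_tR_F$.
\end{defn}

In a closed category every polynomial is admissible and $P_F\cong\Sigma_t\boxtimes_p\Delta_s$. In $\mathbf{FI}^{\mathrm{op}}$ each $\nabla_p$ is an equivalence, so every polynomial with $s$ invertible is admissible.

\begin{defn}
Let $F=(s,p,t)$ and let $F'=(u,q,v)$ be a polynomial $I\leftarrow M\to N\to J$. A \emph{2-cell} $F\Rightarrow F'$ consists of maps $k\colon B\to N$ and $j\colon B\otimes_NM\to E$ with
\[
vk=t,\qquad sj=u\,\pr_2,\qquad pj=\pr_1 .
\]
It is \emph{subcartesian} if $j$ is invertible.
\end{defn}

Given such a 2-cell and $b\colon T\to B$, Lemma \ref{cancel}(a) applied vertically and then horizontally gives a unique map $\varphi_b\colon T\otimes_NM\to T\otimes_BE$ with
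\begin{equation}\label{phi}
\pr_1\varphi_b=\pr_1,\qquad \pr_2\varphi_b=j\cdot(b\otimes M),
\end{equation}
and the square expressing the second equation is a subpullback. The vertical composite of $(k,j)$ and $(k',j')$ is defined to be $(k'k,\,j\varphi'_k)$, where $\varphi'$ is obtained from $(k',j')$.

To compose polynomials we use the description by a terminal diagram \cite{Weber15}, \cite[Section 5.1]{Walker}, which mentions no pullbacks.

\begin{defn}\label{composite}
Let $F=(s,p,t)$ and let $G$ be an admissible polynomial $J\leftarrow M\to N\to K$. Let $(C,h)$ be terminal among objects $C$ of $\E/N$ equipped with a map $h\colon C\otimes_NM\to B$ over $J$. That is, $C=R_G(t)$ and $h$ is the counit. The \emph{composite} $G\circ F$ is
\[
\xymatrix@=1.3em{I && (C\otimes_NM)\otimes_BE\ar[ll]_-{s\,\pr_2}\ar[rr]^-{\pr_1\pr_1} && C\ar[r] & N\ar[r] & K.}
\]
\end{defn}

\section{Strong local right adjoints\label{secstrong}}

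In this section we construct the 2-category with which polynomials will be compared. We use generic factorizations in the manner of \cite{Weber07}.

\subsection{Generic elements and strength}

Let $P\colon\E/I\to\E/J$ be a functor, and write $t\colon B\to J$ for $P1$. Then $P=\Sigma_tR$, where $R\colon\E/I\to\E/B$ sends $X$ to $P(!)$. We call $P$ a \emph{local right adjoint} if $R$ has a left adjoint $L$. The letters $B$, $R$ and $L$ keep this meaning throughout.

An \emph{element} of $P$ is a map $x\colon T\to PX$ in $\E$, and its \emph{shape} is $P(!)x\colon T\to B$. An element $g\colon T\to PX$ is \emph{generic} if every element $T\to PX'$ of the same shape is $Pf\cdot g$ for a unique $f\colon X\to X'$. Thus $P$ is a local right adjoint just when every map into $B$ is the shape of a generic element. In that case the generic elements are, up to isomorphism, the units $T\to RLT$.

A \emph{morphism} from a generic element $g\colon T\to PX$ to a generic element $g'\colon T'\to PX'$ is a pair $u\colon T\to T'$, $f\colon X\to X'$ with $Pf\cdot g=g'u$. Every map $u$ over $B$ extends to exactly one such pair.

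\begin{defn}
A \emph{strength} on a local right adjoint $P$ assigns to each generic $g\colon T\to PX$ a map $\pi_g\colon X\to T$ of $\E$, in such a way that
\begin{equation}\label{square}
\vcenter{\xymatrix@=1.3em{X\ar[rr]^{\pi_g}\ar[d]_{f} && T\ar[d]^{u}\\ X'\ar[rr]_{\pi_{g'}} && T'}}
\end{equation}
commutes for every morphism $(u,f)$. We call $(P,\pi)$ \emph{subcartesian} if all these squares are subpullbacks.

A natural transformation $\alpha\colon P\Rightarrow P'$ is \emph{strong} if $\pi'_{g'}=\pi_gf$ whenever $\alpha g=P'f\cdot g'$ with $g$ and $g'$ generic.
\end{defn}

Equivalently, a strength is a family $\pi_Y\colon LY\to Y$ natural in $Y\in\E/B$, and we refer to \eqref{square} as the \emph{square at $u$}. By Lemma \ref{cancel}, $(P,\pi)$ is subcartesian as soon as the squares at the maps $!\colon Y\to1$ are subpullbacks. An invertible strong transformation preserves generic elements and their maps $\pi$. Hence its inverse is strong, and being subcartesian is invariant under strong isomorphism.

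\begin{prop}\label{twocat}
The slices of $\E$, the strong local right adjoints and the strong transformations form a 2-category. The subcartesian 1-cells include the identities and are closed under composition.
\end{prop}

\begin{proof}
Let $P\colon\E/I\to\E/J$ and $Q\colon\E/J\to\E/K$ be strong local right adjoints. Factor a given $c\colon T\to QP1$ as $Qb\cdot g$ with $g\colon T\to QX$ generic, and choose a generic $h\colon X\to PZ$ of shape $b$. An element $T\to QPZ'$ of shape $c$ is uniquely $Qy\cdot g$. Here $y$ must have shape $b$, and so is uniquely $Pf\cdot h$. Thus $Qh\cdot g$ is generic of shape $c$. It follows that $QP$ is a local right adjoint, and that all its generic elements have this form. We put
\[
\pi_{Qh\cdot g}=\pi_g\pi_h .
\]

Let $(u,f')$ be a morphism from $Qh_1\cdot g_1$ to $Qh_2\cdot g_2$. Since $g_2u$ has the same shape as $g_1$, we have $g_2u=Qf\cdot g_1$ for a unique $f$. Then $Pf'\cdot h_1=h_2f$, because $g_1$ is generic. So $(u,f)$ and $(f,f')$ are morphisms of generic elements, and the square \eqref{square} for $(u,f')$ is the horizontal pasting of their squares. This shows that $\pi$ is well defined and natural, and by (S4) that $QP$ is subcartesian if $P$ and $Q$ are.

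The generic elements of an identity functor are the isomorphisms $g$, and we put $\pi_g=g^{-1}$. This is subcartesian by Lemma \ref{cancel}(b). Composition is plainly associative and unital.

Strong transformations compose vertically: if $\alpha g=P'f\cdot g'$ and $\alpha'g'=P''f'\cdot g''$, then $\alpha'\alpha g=P''(ff')g''$ and $\pi''_{g''}=\pi_gff'$. It remains to consider whiskering, at a generic element $Qh\cdot g$.

If $\alpha\colon P\Rightarrow P'$ is strong and $\alpha h=P'f\cdot h'$, then $Q\alpha$ sends our element to $QP'f\cdot(Qh'\cdot g)$, and $\pi_g\pi'_{h'}=\pi_g\pi_hf$. If $\beta\colon Q\Rightarrow Q'$ is strong, write $\beta g=Q'f\cdot g'$ and $hf=Pf'\cdot h'$ with $g'$ and $h'$ generic. Then $\beta P$ sends our element to $Q'Pf'\cdot(Q'h'\cdot g')$, and $\pi'_{g'}\pi_{h'}=\pi_gf\pi_{h'}=\pi_g\pi_hf'$.
\end{proof}

We write $\mathbf{LRA}(\E,\otimes)$ for the 2-category of subcartesian strong local right adjoints and all strong transformations between them.

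\subsection{Comparison with cartesian strength}

When $\E$ has finite products it acts on each slice, with $K\times X$ lying over $I$ by way of $X$. A \emph{cartesian strength} is a natural family $\st\colon K\times PX\to P(K\times X)$ respecting the unitor and associator. We write $\st(v,x)$ for its value on $v\colon T\to K$ and $x\colon T\to PX$.

\begin{prop}\label{compare}
Suppose $\E$ has finite products and $P$ is a local right adjoint. The formula
\begin{equation}\label{st}
\st(v,\,Pf\cdot g)=P\langle v\pi_g,f\rangle\cdot g\qquad(g\text{ generic})
\end{equation}
gives a bijection between strengths and cartesian strengths on $P$. It respects composition, and a transformation is strong if and only if it respects cartesian strength.
\end{prop}

\begin{proof}
Given $\st$, the unit axiom and naturality give $P(\pr_2)\cdot\st=\pr_2$. Hence for generic $g$ we have $\st(1_T,g)=P\langle\pi_g,1\rangle\cdot g$ for a unique $\pi_g$, and naturality along $v\times f$ gives \eqref{st}. For a morphism $(u,f)\colon g\to g'$, the equation $\st(1,g')u=\st(u,Pf\cdot g)$ reads
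\[
P\langle\pi_{g'}f,f\rangle\cdot g=P\langle u\pi_g,f\rangle\cdot g,
\]
so \eqref{square} commutes.

Conversely let $\pi$ be given, and let $(u,e)\colon g_0\to g$ be a morphism of generic elements. Then
\[
P\langle vu\pi_{g_0},fe\rangle\cdot g_0=P\langle v\pi_g,f\rangle\cdot Pe\cdot g_0=P\langle v\pi_g,f\rangle\cdot gu .
\]
So the right side of \eqref{st} is independent of the factorization and natural in $T$, and defines a map $\st$. Naturality in $K$ and $X$ and the unit axiom are visible from the formula. Both sides of the associativity axiom are $P\langle v\pi_g,v'\pi_g,f\rangle\cdot g$. The two constructions are inverse.

The composite cartesian strength of $QP$ sends $(v,Qh\cdot g)$ to $QP\langle v\pi_g\pi_h,1\rangle\cdot Qh\cdot g$, as required. Finally suppose $\alpha g=P'e\cdot g'$ with $g'$ generic. Then
\[
\alpha\,\st(v,Pf\cdot g)=P'\langle v\pi_ge,fe\rangle\cdot g',\qquad
\st'(v,\alpha\cdot Pf\cdot g)=P'\langle v\pi'_{g'},fe\rangle\cdot g',
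\]
and these agree for all $v$ and $f$ just when $\pi_ge=\pi'_{g'}$.
\end{proof}

The maps $\st$ lie over $B$, so they also form a cartesian strength on $R$. By \eqref{st} its mate under $L\dashv R$ is
\begin{equation}\label{lambda}
\lambda_{K,Y}=\langle\pr_1\pi_{K\times Y},\,L\pr_2\rangle\colon L(K\times Y)\to K\times LY .
\end{equation}

\section{Polynomials and local right adjoints\label{secmain}}

In this section we prove the main theorem, and then show that it depends on (S2).

\subsection{The biequivalence}

Let $F$ be admissible. The elements of $P_F$ at $X$ are the pairs $(b,x)$ with $b\colon T\to B$ and $x\colon T\otimes_BE\to X$ over $I$. The elements $g_b=(b,\mathrm{id})$ are generic, and we give $P_F$ the strength $\pi_{g_b}=\pr_1$. We first describe arbitrary transformations.

\begin{lem}\label{yoneda}
For admissible $F=(s,p,t)$ and $F'=(u,q,v)$, natural transformations $\alpha\colon P_F\Rightarrow P_{F'}$ are in bijection with pairs $(k,\varphi)$, where $k\colon B\to N$ lies over $J$ and $\varphi_b\colon T\otimes_NM\to T\otimes_BE$ is a family of maps over $I$, natural in $b\in\E/B$. The bijection is given by $\alpha(b,x)=(kb,x\varphi_b)$. Moreover, $\alpha$ is strong if and only if $\pr_1\varphi_b=\pr_1$ for all $b$.
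\end{lem}

\begin{proof}
Put $k=\alpha_1$. By naturality, $\alpha$ sends elements of shape $b$ to elements of shape $kb$. So to give $\alpha$ with $\alpha_1=k$ is to give functions
\[
\E/I\,(L_Fb,X)\to\E/I\,(L_{F'}(kb),X)
\]
natural in $b$ and $X$, and the Yoneda lemma applies. The last claim follows from $\alpha g_b=P_{F'}(\varphi_b)\cdot g'_{kb}$.
\end{proof}

\begin{thm}\label{main}
Let $(\E,\otimes)$ be any locally subcartesian category.
\begin{enumerate}
\item A strong local right adjoint is strongly isomorphic to $P_F$ for some admissible polynomial $F$ if and only if it is subcartesian.
\item For admissible $F$ and $F'$, the 2-cells $F\Rightarrow F'$ are in bijection with the strong transformations $P_F\Rightarrow P_{F'}$, compatibly with vertical composition. Subcartesian 2-cells correspond to cartesian transformations.
\item If $F$ and $G$ are admissible then so is $G\circ F$, and there is a canonical strong isomorphism $P_{G\circ F}\cong P_GP_F$.
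\end{enumerate}
Consequently the admissible polynomials form a bicategory $\mathbf{Poly}(\E,\otimes)$, and $F\mapsto P_F$ is a biequivalence
\[
\mathbf{Poly}(\E,\otimes)\simeq\mathbf{LRA}(\E,\otimes).
\]
\end{thm}

\begin{proof}
(1) For $P_F$, the square at $!\colon T\to1$ is the one defining $T\otimes_BE$, so $P_F$ is subcartesian.

Conversely let $(P,\pi)$ be subcartesian. Let $s\colon E\to I$ be the object $L1$, let $p=\pi_1\colon E\to B$, and put $F=(s,p,t)$. The square at $!\colon Y\to1$ is a subpullback. Hence there is a unique isomorphism $LY\cong Y\otimes_BE$ taking $\pi_Y$ to $\pr_1$ and $L(!)$ to $\pr_2$. It lies over $I$ because $L(!)$ does, and it is natural by (S2). Thus $L\cong L_F$, so $F$ is admissible. The conjugate isomorphism $R\cong R_F$ gives $P\cong P_F$, which is strong as it matches $\pi_Y$ with $\pr_1$.

(2) Let $(k,\varphi)$ be strong, and put $j=\varphi_{1_B}$. Then $(k,j)$ is a 2-cell. The first equation of \eqref{phi} is the condition of Lemma \ref{yoneda}, and the second is naturality of $\varphi$ at $b\colon T\to B$. By (S2), $j$ therefore determines $\varphi$. Conversely, for any 2-cell $(k,j)$ the maps \eqref{phi} lie over $I$, are natural by (S2), and satisfy $\varphi_{1_B}=j$. This gives the bijection. The vertical composite of $(k,\varphi)$ and $(k',\varphi')$ has components $\varphi_b\varphi'_{kb}$, and taking $b=1_B$ gives $j\varphi'_k$.

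By the pasting lemma for pullbacks, $\alpha$ is cartesian just when its naturality squares at the maps $!\colon X\to1$ are pullbacks. This says that $x\mapsto x\varphi_b$ is bijective for all $b$ and $X$, or equivalently that every $\varphi_b$ is invertible. Now $j$ is one of the $\varphi_b$, and each $\varphi_b$ is the top side of a subpullback with bottom side $j$. By Lemma \ref{cancel}(b), the condition holds just when $j$ is invertible.

(3) By Proposition \ref{twocat} the composite $P_GP_F$ is subcartesian. So by (1) it is canonically isomorphic to $P_H$, where the admissible polynomial $H$ is read off from a generic element whose shape is the identity of $P_GP_F1=P_G(t)$. In the notation of Definition \ref{composite} this object is $C$, and its identity factors as $P_Gh\cdot g$ with $g\colon C\to P_G(C\otimes_NM)$ generic. By the proof of Proposition \ref{twocat}, the required generic element is
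\[
P_G(g_h)\cdot g\colon C\to P_GP_F\bigl((C\otimes_NM)\otimes_BE\bigr),
\]
and its strength map is $\pr_1\pr_1$. Hence $H=G\circ F$.

By (1) and (2) we have an equivalence on each hom-category. We also have the isomorphisms of (3), and $P_{(1,1,1)}\cong1$. As in \cite[Section 2]{GK}, there is then a unique way to define horizontal composition of 2-cells, associators and unitors so that these isomorphisms make $F\mapsto P_F$ a pseudofunctor. It is bijective on objects and locally an equivalence, so it is a biequivalence.
\end{proof}

\begin{rem}
Suppose $\E$ is closed and has finite limits. Then every polynomial is admissible, and our 2-cells and composites are those of \cite[Section 5.1]{Walker}, where the bicategory is constructed by the method of Street \cite{Street}. The pseudofunctor given there acts on 2-cells by the mates of the maps \eqref{phi}. Under Proposition \ref{compare}, the canonical cartesian strengths on $\Sigma_t$ and $\Delta_s$ correspond to identities, and that on $\boxtimes_p$ corresponds to $\pr_1$. So Theorem \ref{main} contains \cite[Theorem 5.2.8]{Walker}, and part (1) describes its 2-category of functors without reference to polynomials.
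\end{rem}

From now on we call $(P,\pi)$ a \emph{subcartesian polynomial functor} when it satisfies the equivalent conditions in (1).

\subsection{The need for joint monicity}

A \emph{locally semicartesian category} \cite[Section 3]{Walker} has chosen squares which need not satisfy (S2). The isomorphisms comparing pasted squares with chosen ones are then part of the structure, and are required to be unital, associative and compatible with interchange. Polynomials, their 2-cells and the strong functors $P_F$ still make sense.

\begin{prop}\label{semi}
There is a locally semicartesian closed category with finite limits in which some $P_F$ has a cartesian strong automorphism that is not induced by a 2-cell.
\end{prop}

\begin{proof}
Let $\E$ be the category of sets with a weight function $|\cdot|$ into $\mathbb{N}$, and of functions which do not increase weight. Finite limits are formed as for sets, taking the maximum of the weights, and the terminal object is a point of weight $0$.

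Let $T\otimes_BE$ be the set of triples $(y,e,m)$, where $y$ and $e$ lie over the same $b\in B$, and $m$ is a matrix of zeros and ones with $|y|-|b|$ rows and $|e|-|b|$ columns. Give this triple the weight $|y|+|e|-|b|$. Vertical pasting appends rows and horizontal pasting appends columns. The coherence axioms hold because assembling a matrix from blocks is unital, associative and satisfies interchange. On a morphism $T\to T'$ the functor $\nabla_p$ discards the surplus rows.

To see that $\E$ is closed, fix $Z\in\E/E$. For $b\in B$ and $n\geq|b|$, let $[n]_b$ be a point of weight $n$ over $b$, and put $H_b(n)=\E/E(\nabla_p[n]_b,Z)$. Discarding a row is surjective, so $H_b(n)\to H_b(n+1)$ is injective. Let $\boxtimes_pZ$ have fibre $\bigcup_nH_b(n)$ over $b$, where the weight of an element is the least $n$ at which it occurs. This has the required universal property for each $[n]_b$. Every object of $\E/B$ is a coproduct of these, and $\nabla_p$ preserves coproducts, so $\nabla_p\dashv\boxtimes_p$.

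Now let $F$ have $I=B=J$ terminal and $E$ a point of weight $1$. Its only endo-2-cell is the identity. However, $L_FY$ consists of the pairs $(y,m)$ with $m\in\{0,1\}^{|y|}$, and exchanging zeros and ones is a non-trivial natural automorphism of $L_F$ which commutes with $\pr_1$. Lemma \ref{yoneda} and Proposition \ref{compare} do not use (S2), so its conjugate is a non-trivial cartesian strong automorphism of $P_F$.
\end{proof}

\section{Recognition in topoi\label{sectopos}}

Theorem \ref{main} tests the square at every map into $B$. In this section we ask how far one can get by testing only product projections.

\subsection{Preservation of monomorphisms}

Throughout this subsection $\E$ has finite limits and cokernel pairs, and all its monomorphisms are regular. Any elementary topos is an example.

\begin{lem}\label{mono}
Let $H\colon\E/B\to\E$ preserve monomorphisms and cokernel pairs. Let $\pi_Y\colon HY\to Y$ be natural, and suppose $\pi_Y$ and $H(!)$ are jointly monic for every $Y$. Then the naturality square of $\pi$ at any monomorphism $m\colon Y\to Z$ is a pullback.
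\end{lem}

\begin{proof}
Let $i_1,i_2\colon Z\to Q$ be the cokernel pair of $m$, and suppose $w\colon W\to HZ$ and $y\colon W\to Y$ satisfy $\pi_Zw=my$. The maps $Hi_1\cdot w$ and $Hi_2\cdot w$ agree after $\pi_Q$, since $i_1my=i_2my$. They also agree after $H(!)$, so they are equal. Now $Hm$ is a regular monomorphism with cokernel pair $Hi_1,Hi_2$, and hence is their equalizer. Thus $w=Hm\cdot w'$ for a unique $w'$. Finally $\pi_Yw'=y$, because $m$ is monic.
\end{proof}

\begin{thm}\label{topos}
Suppose moreover that $(\E,\otimes)$ is locally subcartesian closed. A strong local right adjoint is a subcartesian polynomial functor if and only if $L$ preserves monomorphisms and the square at each projection $K\times B\to B$ is a subpullback.
\end{thm}

\begin{proof}
The conditions are necessary by Theorem \ref{main}, as $\Sigma_s\nabla_p$ preserves monomorphisms.

Conversely assume them, and put $E=L1$ and $p=\pi_1$. Consider the natural map
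\[
\theta_Y=\langle\pi_Y,L(!)\rangle\colon LY\to Y\times_BE .
\]
We must show that it is an isomorphism onto the subobject $Y\otimes_BE$. Let $Z=Y\times B$, lying over $B$ by its projection, and let $m\colon Y\to Z$ be the graph of $Y\to B$. By assumption $\theta_Z$ is an isomorphism onto $Z\otimes_BE$, and $Lm$ is monic. Since $\theta_Z\cdot Lm$ factors through $\theta_Y$, the map $\theta_Y$ is monic. This holds for every $Y$.

The functors $L$ and $\nabla_p$ are left adjoints, so Lemma \ref{mono} applies to both $(L,\pi)$ and $(\nabla_p,\pr_1)$. As subobjects of $Y\times_BE$ we therefore have
\[
LY=Y\times_ZLZ=Y\times_Z(Z\otimes_BE)=Y\otimes_BE.\qedhere
\]
\end{proof}

\subsection{A question of Kock and Kock}

We now take the subpullbacks to be the pullbacks, so that subcartesian polynomial functors are ordinary polynomial functors. A functor $P$ with a cartesian strength is a \emph{local strong right adjoint} if $R$ is a right adjoint in the 2-category of cartesian strong functors and transformations. By doctrinal adjunction \cite{Kelly}, this means that $R$ has a left adjoint and that the mate \eqref{lambda} is invertible. Note that $\lambda_{K,Y}$ is invertible just when the square at $\pr_2\colon K\times Y\to Y$ is a pullback.

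\begin{cor}\label{kk}
In an elementary topos, a functor with a cartesian strength is polynomial if and only if it is a local strong right adjoint and $L$ preserves monomorphisms. The last condition is redundant when the diagonal of $B$ is complemented, and so in every Boolean topos.
\end{cor}

\begin{proof}
The first claim follows from Theorems \ref{main} and \ref{topos}. If the diagonal of $B$ is complemented, then so is each graph $m\colon Y\to Y\times B$. Since $L$ preserves coproducts and a topos is extensive, the square at $m$ is a pullback. Pasting it with the square at $Y\times B\to B$ shows that the square at $!\colon Y\to1$ is a pullback.
\end{proof}

In general the condition is not redundant, contrary to the suggestion in \cite{KK}.

\begin{thm}\label{susp}
The unreduced suspension
\[
PX=(X\times\Delta^1)+_{X\times\partial\Delta^1}\partial\Delta^1
\]
is a local strong right adjoint on simplicial sets, but is not isomorphic to a polynomial functor.
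\end{thm}

\begin{proof}
Here $B=P1=\Delta^1$. Call a simplex of $Y\to\Delta^1$ \emph{mixed} if it lies over a surjection $[n]\to[1]$. The $n$-simplices of $RX$ over a surjection form a copy of $X_n$, and there is exactly one over each constant map. So a map $Y\to RX$ over $\Delta^1$ is a compatible choice of a simplex of $X$ for each mixed simplex of $Y$. Hence $R$ has a left adjoint, with $LY$ the colimit of the $\Delta^n$ over the full subcategory of mixed simplices $\Delta^n\to Y$. The canonical maps $\pi_Y\colon LY\to Y$ form a strength.

We show that $\lambda_{K,Y}$ is invertible. Its domain and codomain preserve colimits in each variable, so we may take $K=\Delta^k$ and $Y=\Delta^n$, the latter over $f\colon[n]\to[1]$. If $f$ is constant, both sides are empty. If $f$ is surjective, the identity is a terminal mixed simplex of $Y$. Then $\pi_Y$ is invertible, and it suffices to show that $\pi_{K\times Y}$ is invertible.

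Now $K\times Y$ is the nerve of the poset $Q=[k]\times[n]$, whose least and greatest elements lie over $0$ and $1$. An $m$-simplex of $L(K\times Y)$ is a class of pairs $(y,\alpha)$, with $y\colon[r]\to Q$ mixed and $\alpha\colon[m]\to[r]$. The relation is generated by $(y\beta,\alpha)\sim(y,\beta\alpha)$ whenever $y\beta$ is mixed, and $\pi$ sends $(y,\alpha)$ to $y\alpha$.

For any $z\colon[r]\to Q$, let $z^+\colon[r+2]\to Q$ be obtained by placing the least element of $Q$ at the start and the greatest at the end. This is always mixed. Write $\iota\colon[r]\to[r+2]$ for the inclusion of the middle, and $\alpha^+\colon[m+2]\to[r+2]$ for the endpoint-preserving extension of $\alpha$. Then
\[
(y,\alpha)\sim(y^+,\iota\alpha)=(y^+,\alpha^+\iota)\sim((y\alpha)^+,\iota).
\]
Thus $z\mapsto(z^+,\iota)$ is inverse to $\pi$, and $P$ is a local strong right adjoint.

Finally suppose $P\cong\Sigma_t\Pi_p\Delta_s$ merely as a functor. Evaluating at $1$ identifies the codomain of $p$ with $\Delta^1$, and then $L\cong\Sigma_s\Delta_p$. So the domain of $p$ is $L1\cong\Delta^1$, and $p^{-1}(\partial\Delta^1)\cong L(\partial\Delta^1)=\emptyset$. This is impossible, since $p^{-1}(\partial\Delta^1)$ contains every vertex.
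\end{proof}

\begin{rem}
In this example the cartesian and subcartesian strengths coincide. So even asking that the whole adjunction $L\dashv R$ be bunched strong, in the sense of \cite[Section 5.2]{Walker}, cannot characterize subcartesian polynomial functors in general.
\end{rem}

\section{Nominal sets\label{secnom}}

In this section we work in the topos $\Nom$ of nominal sets \cite{Pitts}, with atoms $\A$. We write $\A^{\#n}$ for the set of $n$-tuples of distinct atoms. If $\sigma$ is an injection defined on $\supp(y)$, then $\sigma\cdot y$ denotes the action on $y$ of any finite permutation extending $\sigma$.

The subpullbacks are the separated pullbacks
\[
Y*_BE=\{(y,e)\in Y\times_BE:\supp(y)\cap\supp(e)=\supp(b)\},
\]
where $b$ is the common image of $y$ and $e$. These make $\Nom$ locally subcartesian closed \cite[Section 6]{Walker}; see also Simpson \cite{Simpson} and Bayeh, Fu and Selinger \cite{BFS}. For $X\in\Nom/I$ we write $K\circledast X\subseteq K\times X$ for the pairs with disjoint supports. The \emph{subcartesian strength} of a subcartesian polynomial functor is the restriction of its cartesian strength to these subobjects.

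\subsection{Recognition by name abstraction}

The functor $\A\circledast(-)$ on $\Nom/I$ has a right adjoint $[\A]_I$, which sends $i\colon X\to I$ to the set of abstractions $\langle a\rangle x$ with $a\mathbin{\#}i(x)$. In contrast with Theorem \ref{susp}, this single operation now suffices.

\begin{thm}\label{nomrec}
A functor $P\colon\Nom/I\to\Nom/J$ with a cartesian strength is a subcartesian polynomial functor if and only if:
\begin{enumerate}
\item[(i)] it preserves small connected limits;
\item[(ii)] the strength restricts to maps $\A\circledast RX\to R(\A\circledast X)$;
\item[(iii)] the resulting mates $R([\A]_IX)\to[\A]_B(RX)$ are invertible.
\end{enumerate}
\end{thm}

\begin{proof}
The functor $\Sigma_t$ creates connected limits and $R$ preserves the terminal object, so (i) says that $R$ preserves all small limits. A Grothendieck topos is complete and well powered and has a cogenerator. By the special adjoint functor theorem, (i) therefore says that $L$ exists. Assume this, and let $\pi$ be given by Proposition \ref{compare}.

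We first translate (ii) and (iii). Restricting \eqref{lambda} gives maps $\mu_Y\colon L(\A\circledast Y)\to\A\times LY$. These are the mates of the restricted strength $\A\circledast RX\to R(\A\times X)$, so (ii) holds just when each $\mu_Y$ lands in $\A\circledast LY$. In that case the transformation $L(\A\circledast-)\Rightarrow\A\circledast L(-)$ is conjugate to the one in (iii). Hence (ii) and (iii) together say that each $\mu_Y$ is an isomorphism onto $\A\circledast LY$. Since $\A\circledast LY\cong(\A\circledast Y)*_YLY$, this is the condition
\begin{equation}\label{nomcond}
\text{the square at each $\pr_2\colon\A\circledast Y\to Y$ is a subpullback.}
\end{equation}
Necessity now follows from Theorem \ref{main}.

Conversely assume \eqref{nomcond}, and put $E=L1$ and $p=\pi_1$. Call $Y\in\Nom/B$ \emph{good} if $\langle\pi_Y,L(!)\rangle$ is an isomorphism from $LY$ onto $Y*_BE$. We must show that every object is good. Good objects are closed under colimits, as $L$ and $\nabla_p$ are left adjoints. They are closed under $\A\circledast(-)$ by \eqref{nomcond} and vertical pasting.

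Fix $b\in B$, with orbit $O$ and complement $O'$. Then $E=LO+LO'$, and $p$ maps these summands into $O$ and $O'$ respectively. So $LO=p^{-1}(O)$.

Enumerate $\supp(b)$ as a tuple $\mathbf{s}$ of length $m$, and let $Z=\A^{\#m}$ lie over $B$ by $\mathbf{s}\mapsto b$. Let $G$ be the group of those permutations of coordinates which are automorphisms of $Z$ over $B$. It acts freely, with $Z/G=O$, and hence $LZ/G=LO$. The map $\pi_Z$ commutes with $G$. So $LZ\to Z\times_OLO$ is a map into a free $G$-set which is bijective on $G$-orbits, and is therefore a bijection. Moreover
\[
Z\times_OLO=Z\times_BE=Z*_BE,
\]
because each element of $Z$ has the same support as its image in $B$. Thus $Z$ is good.

After reordering coordinates, every object $\A^{\#N}\to B$ has the form $\A\circledast\cdots\circledast\A\circledast Z$ for such a $Z$, and so is good. The $\A^{\#N}$ are the representables of the Schanuel topos, so every object of $\Nom/B$ is a colimit of these.
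\end{proof}

\begin{example}
Condition (iii) does not follow from the others. Let $LY$ be the set of pairs $(y,c)$ with $c\colon\supp(y)\to2$, where $L$ acts on morphisms by restricting $c$. Let $RX$ be the set of functions $h\colon2^{\A}\to X$ which have a finite \emph{witness} $S\subseteq\A$, meaning that $h(c)$ is always supported by $S$ and depends only on $c|_S$.

Witnesses are supports for the conjugation action, and are closed under supersets and intersections. Every finite support $S'$ of $h$ is also a witness: intersect a witness $S$ with a copy in which $S\setminus S'$ has been renamed to fresh atoms. Currying therefore gives $L\dashv R$. The projection $LY\to Y$ is a strength satisfying (ii). However $\mu_Y$ is two-to-one, so (iii) fails.
\end{example}

\subsection{Arbitrary natural transformations}

Walker \cite[Section 6]{Walker} gives a transformation which respects subcartesian strength but comes from no 2-cell. We now determine all such transformations.

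\begin{thm}\label{nomnat}
Let $F=(s,p,t)$ and $F'=(u,q,v)$ be polynomials from $I$ to $J$ in $\Nom$. Natural transformations $P_F\Rightarrow P_{F'}$ are in bijection with triples $(k,j,\sigma)$ consisting of:
\begin{itemize}
\item a map $k\colon B\to N$ over $J$, and a map $j\colon B*_NM\to E$ over $I$;
\item for each $z\in B*_NM$, with $b=\pr_1z$, a bijection $\sigma_z\colon\supp(b)\to\supp(pjz)$ such that $\sigma_z\cdot b=pjz$;
\end{itemize}
where $\sigma_{\rho\cdot z}=\rho\sigma_z\rho^{-1}$ for all finite permutations $\rho$. Every such transformation respects subcartesian strength. It respects cartesian strength if and only if every $\sigma_z$ is an identity.
\end{thm}

\begin{proof}
Fix $k$ and put $E'=B*_NM$, so that $Y*_NM\cong Y*_BE'$ for $Y\in\Nom/B$. By Lemma \ref{yoneda} we must classify the natural families $\varphi_Y\colon Y*_BE'\to Y*_BE$ over $I$. We show that they are exactly the families
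\begin{equation}\label{twist}
\varphi_Y(y,z)=(\bar\sigma_z\cdot y,\;jz),
\end{equation}
where $\bar\sigma_z$ extends $\sigma_z$ by the identity on $\supp(y)\setminus\supp(b)$.

Suppose first that $(j,\sigma)$ is given. The atoms of $\supp(y)\setminus\supp(b)$ are fresh for $z$, while $\supp(pjz)\subseteq\supp(jz)\subseteq\supp(z)$. Hence $\bar\sigma_z$ is injective. The element $\bar\sigma_z\cdot y$ lies over $pjz$, and its support meets $\supp(jz)$ in exactly $\supp(pjz)$. So \eqref{twist} is well defined. It is equivariant by the condition on $\sigma$, and natural because maps over $B$ are equivariant.

Now let $\varphi$ be any natural family, and put $j=\varphi_B$. Naturality at $Y\to B$ gives $\varphi_Y(y,z)=(\psi_Y(y,z),jz)$ for some equivariant $\psi_Y$. Fix $z$ over $b$, and enumerate $\supp(b)$ as a tuple $\mathbf{s}$ of length $m$. Let $Z_n=\A^{\#(m+n)}$ lie over $B$ by $(\mathbf{s},\mathbf{a})\mapsto b$. We have $\psi_{Z_0}(\mathbf{s},z)=\sigma_z\cdot\mathbf{s}$ for a unique injection $\sigma_z\colon\supp(b)\to\supp(z)$. This tuple lies over $pjz$, so $\sigma_z\cdot b=pjz$, and the image of $\sigma_z$ is $\supp(pjz)$.

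Let $a$ be fresh for $z$. Naturality at $Z_1\to Z_0$ gives
\[
\psi_{Z_1}((\mathbf{s},a),z)=(\sigma_z\cdot\mathbf{s},\,a')\qquad\text{with }a'\in\{a\}\cup\supp(z).
\]
Suppose $a'\in\supp(z)$. By equivariance the same $a'$ is obtained for every fresh $a$. Naturality at the two projections $Z_2\to Z_1$ then forces $\psi_{Z_2}((\mathbf{s},a_1,a_2),z)=(\sigma_z\cdot\mathbf{s},a',a')$, which is not a tuple of distinct atoms. Hence $a'=a$. Using the projections $Z_n\to Z_1$ we obtain
\[
\psi_{Z_n}((\mathbf{s},\mathbf{a}),z)=(\sigma_z\cdot\mathbf{s},\,\mathbf{a})
\]
for every tuple $\mathbf{a}$ of distinct atoms fresh for $z$.

For general $(y,z)\in Y*_BE'$, let $\mathbf{a}$ enumerate $\supp(y)\setminus\supp(b)$. Naturality at the map $Z_n\to Y$ with $(\mathbf{s},\mathbf{a})\mapsto y$ gives \eqref{twist}. In particular $\sigma_z$ does not depend on the enumeration $\mathbf{s}$, and so equivariance of $\psi_{Z_0}$ gives $\sigma_{\rho\cdot z}=\rho\sigma_z\rho^{-1}$. Since $j$ and $\sigma$ are recovered from $\varphi_B$ and the maps $\varphi_{Z_0}$, we have the bijection.

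By Lemma \ref{yoneda}, cartesian strength is respected just when $\bar\sigma_z\cdot y=y$ for all $(y,z)$. Taking $y=\mathbf{s}$ shows that this holds just when every $\sigma_z$ is an identity.

For subcartesian strength, let $Y=K\circledast R_FX$, with first projection $w\colon Y\to K$. By \eqref{st}, the equation to be checked is $w\,\pr_1\varphi_Y=w\,\pr_1$. If $y\in Y$ lies over $b$, then $\supp(wy)$ is contained in $\supp(y)\setminus\supp(b)$. Hence $w(\bar\sigma_z\cdot y)=\bar\sigma_z\cdot wy=wy$, as required.
\end{proof}

\begin{cor}
If every element in the image of $p$ has empty support, then every natural transformation $P_F\Rightarrow P_{F'}$ is induced by a unique 2-cell.
\end{cor}

\begin{proof}
Each $\sigma_z$ is the empty bijection.
\end{proof}

\begin{example}
The corollary applies to the functor $\A+X\times X+[\A]X$ of the untyped lambda calculus. On the other hand, Walker's transformation $(a,b,x)\mapsto(b,a,(a\,b)\cdot x)$ on $\A^{\#2}\times X$ is the case of Theorem \ref{nomnat} in which $k$ and $j$ exchange the two coordinates and each $\sigma_z$ is a transposition.
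\end{example}

\section{Future directions\label{secfuture}}

Proposition \ref{semi} shows that cartesian strength is too weak a condition on 2-cells in the semicartesian setting. We expect that a biequivalence can be restored by treating the identifications $LY\cong Y\otimes_BL1$ as structure to be preserved, but we have not proved this.

Corollary \ref{kk} decides which local strong right adjoints in a topos are polynomial. It does not decide for which topoi all of them are. Boolean topoi have this property and simplicial sets do not, and a description in terms of sites would be of interest. One may likewise ask which other atomic topoi admit a recognition theorem as simple as Theorem \ref{nomrec}.

\end{document}
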